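\documentclass[aps,pra,preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Ultimate Limits to Output Squeezing in Cavity-QED at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much squeezing can leave a resonator that interacts, with arbitrary strength, with a general quantum system and with its input and output lines. It is known that the output is not squeezed when the system is in its ground state. Here we extend this statement to every state, through bounds that involve only the energy distribution. We find the exact minimum of the output variance at given ground-state population, and its asymptotic minimum at large energy spread. We then consider a system excited from its ground state by a coherent pulse of $N$ photons. No time-independent device can make the variance decrease faster than $N^{-1/2}$, which proves the universality of the pump-noise limit conjectured by Kinsler, Fern\'ee, and Drummond. We also determine the best prefactor allowed by energy conservation. For one mode and a pump at twice its frequency, the optimal variance is asymptotically $\kappa_1/(2\sqrt N)$, where $\kappa_1$ is the value of an explicit variational problem and $1/2<\kappa_1<3/4$. The ideal parametric amplifier can therefore be beaten by more than 1.2~dB, but not by 3~dB. Its variance $1/(2\sqrt N)$ becomes the optimum when many modes are squeezed together.
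\end{abstract}

\maketitle

\section{Introduction}

In the ultrastrong coupling (USC) regime of cavity quantum electrodynamics (QED), the ground state contains virtual photons and the intracavity field is in general squeezed~\cite{Kockum2019,Ashhab2010,Brorsen2026}. This squeezing does not reach a homodyne detector placed in the output line. For harmonic systems this was found in Refs.~\cite{Savasta1996,Ciuti2006}. Stassi \textit{et al.}~\cite{Stassi2016} proved it for an arbitrary cavity-embedded system weakly coupled to the line. More recently, the observability of ground-state squeezing has been examined at arbitrary damping for the Dicke model in the thermodynamic limit~\cite{Lamberto2024}, and the absence of squeezing has been established for phase-invariant states of collective emitters~\cite{Shah2026}. In scattering theory it is also known that the outgoing annihilation operators destroy every bound state, at any coupling~\cite{HoeghKrohn1968,Derezinski}.

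These results identify states that give no squeezing. They do not say how much squeezing becomes possible once the system is excited. Quantitative limits are available for particular classes of devices, such as linear networks~\cite{Massel2026}. The best studied case is the lossless degenerate parametric amplifier with a coherent pump of $N\gg1$ photons. The phase noise of the pump limits its quadrature variance to
\begin{equation}\label{PA}
S_{\rm PA}\simeq\frac{1}{2\sqrt N}
\end{equation}
in units of the vacuum noise~\cite{Hillery1984,Crouch1988,Kinsler1993,Fleischhauer1998} (for recent work with a quantized pump see Refs.~\cite{Xing2026,Wadood2026}). An ideal squeezed vacuum with this variance contains only a fraction of order $N^{-1/2}$ of the pump energy. Kinsler, Fern\'ee, and Drummond conjectured that this limit on the production of squeezed vacuum holds for every phase-invariant Hamiltonian, because the output cannot carry more phase information than the pump~\cite{Kinsler1993,Kinsler2001}. Their argument refers to an ideal squeezed vacuum, whereas the light emitted by a USC system is in general mixed, multimode, and non-Gaussian. To our knowledge, neither a proof for such outputs nor the optimal prefactor has been given.

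Here we derive bounds on the output squeezing of an arbitrary time-independent system in an arbitrary state, without rotating-wave, Born, or Markov approximations. We first obtain the smallest variance compatible with a given ground-state population, which contains the result of Ref.~\cite{Stassi2016} as the case of unit population. We then bound the variance in terms of the energy spread. Applied to a coherently driven system, these methods prove the $N^{-1/2}$ law and give its optimal prefactor, which is strictly smaller than that of Eq.~(\ref{PA}).

The general idea that a conservation law makes the fluctuations of the conserved quantity a necessary resource comes from the Wigner-Araki-Yanase theorem and from the theory of asymmetry~\cite{Ozawa2002,Marvian2014}. We also borrow three tools: Hilbert-Schmidt estimates for uncertainty relations~\cite{Donoho1989}, the use of time as an additional coordinate~\cite{Howland1974}, and the variational definition of the Fisher information~\cite{Huber1964}.

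\section{Output modes at arbitrary coupling}

We consider a localized system coupled to any number of lines or loss channels, labeled by $r$ ($\hbar=1$),
\begin{equation}\label{H}
\hat H=\hat H_{\rm S}+\sum_r\int_0^\infty d\omega\left\{\omega\,\hat b_r^\dagger(\omega)\hat b_r(\omega)+\left[g_r(\omega)\hat X_r\hat b_r^\dagger(\omega)+{\rm H.c.}\right]\right\}.
\end{equation}
The system Hamiltonian $\hat H_{\rm S}$ and the system operators $\hat X_r$ are arbitrary. A Hermitian $\hat X_r$ retains the counter-rotating terms, while the choice $\hat X_r=\hat X^+$ gives the dressed rotating-wave coupling of Ref.~\cite{Stassi2016}. We assume that the total Hamiltonian has a ground state $|G\rangle$, whose energy we set to zero.

A temporal mode is a normalized function $f_r(\omega)$, with annihilation operator $\hat b(f)=\int d\omega\,f^*\hat b$. From now on, integrals over $\omega$ include the sum over $r$. All modes and pulses lie in a fixed band $0<\omega_-\le\omega\le\omega_+$, which can be as wide as desired. The input and output operators are
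\begin{equation}\label{limits}
\hat A_{\rm out(in)}(f)=\lim_{t\to+\infty(-\infty)}e^{i\hat Ht}\,\hat b(e^{-i\omega t}f)\,e^{-i\hat Ht}.
\end{equation}
The time derivative of the expression under the limit is $-i\int d\omega\,f_r^*g_re^{i\omega t}\hat X_r(t)$. It is integrable in time, whatever the size of $g_r$, when $f_r^*g_r$ is smooth and $\hat X_r(t)$ stays bounded on the state. Rigorous constructions are given in Refs.~\cite{HoeghKrohn1968,Derezinski}. As in any input-output theory, we assume that the limits exist. Each of the two families then obeys the canonical commutation relations (in Weyl form) and evolves freely,
\begin{equation}\label{free}
[\hat A(f),\hat A^\dagger(f')]=\int d\omega\,f^*f',\qquad
e^{i\hat Ht}\hat A(f)e^{-i\hat Ht}=\hat A(e^{i\omega t}f).
\end{equation}

We use only Eq.~(\ref{free}) and the existence of $|G\rangle$, and we call \textit{device} any system with these properties. A second example is a set of free modes with Hamiltonian $\hat H$ and $\hat A_{\rm out}=\hat U^\dagger\hat A_{\rm in}\hat U$, where $\hat U$ is any unitary operator commuting with $\hat H$. Lossless cavity modes count here as separate channels with a sharp frequency, so that the ideal parametric amplifier is included.

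By Eq.~(\ref{free}), $\hat A(f)$ lowers the energy by at least $\omega_-$. A state with no component above the energy $E$ therefore contains at most $E/\omega_-$ photons in the mode $f$. It follows that, in any state, the probability of $\omega_-\hat A^\dagger\hat A>E$ is at most that of $\hat H>E$. Integration over $E$ gives
\begin{equation}\label{number}
\omega_-\langle\hat A^\dagger(f)\hat A(f)\rangle\le\langle\hat H\rangle .
\end{equation}
In particular we recover the known fact that $|G\rangle$ is the vacuum of all the input and output modes.

A homodyne detector measures $\hat Q=\hat A_{\rm out}(f)+\hat A_{\rm out}^\dagger(f)$, where $f$ includes the phase of the local oscillator. We denote the variance of $\hat Q$ by $S$, so that $S=1$ in the vacuum, and the mean frequency of the mode by $\omega_0=\int d\omega\,\omega|f|^2$. The time-translated quadrature $\hat Q(t)=e^{i\hat Ht}\hat Qe^{-i\hat Ht}$ satisfies
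\begin{equation}\label{comm}
[\hat Q,\hat Q(t)]=2i\beta(t),\qquad\beta(t)=\int d\omega\,|f|^2\sin\omega t .
\end{equation}

\section{Output squeezing and energy distribution}

Let $|\psi\rangle$ be any state of the system and the lines, for instance the one left by a classical pulse that has been switched off. Mixed states are included by purification with an ancilla of zero energy. We write $\Delta^2=\langle\hat H^2\rangle-\langle\hat H\rangle^2$, and $\gamma(x)=e^{-x^2/2}/\sqrt{2\pi}$ for the standard Gaussian density.

\subsection{States with a given ground-state population}

Let $P_G$ be the population of $|G\rangle$, and let $\hat P_{\rm vac}$ project on the vacuum of the output mode $f$. For $\lambda>0$ we define $\hat M=\lambda+(\hat Q-\langle\hat Q\rangle)^2$. Since $\hat P_{\rm vac}|G\rangle=|G\rangle$,
\begin{equation}
P_G\le\|\hat P_{\rm vac}\hat M^{-1/2}\hat M^{1/2}\psi\|^2\le\|\hat P_{\rm vac}\hat M^{-1}\hat P_{\rm vac}\|\,(\lambda+S).
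\end{equation}
The last norm is the convolution of $\gamma$ with the Lorentzian $(\lambda+x^2)^{-1}$, evaluated at $\langle\hat Q\rangle$. Both functions have positive Fourier transforms, so the convolution is largest at the origin. Hence
\begin{equation}\label{pop}
S\ge\sup_{\lambda>0}\left[\frac{P_G}{I(\lambda)}-\lambda\right],\qquad
I(\lambda)=\int\frac{\gamma(x)\,dx}{\lambda+x^2}=\sqrt{\frac{\pi}{2\lambda}}\,e^{\lambda/2}\,{\rm erfc}\sqrt{\frac\lambda2}.
\end{equation}
Consider now $|\psi\rangle\propto(\lambda+\hat Q^2)^{-1}|G\rangle$. With $I_2=\int\gamma\,(\lambda+x^2)^{-2}dx$, this state has $P_G=I^2/I_2$ and $\lambda+S=I/I_2$, and thus gives equality in Eq.~(\ref{pop}). Its population $P_G$ is continuous in $\lambda$, and tends to $0$ for $\lambda\to0$ and to $1$ for $\lambda\to\infty$. We conclude: \textit{For every device, every output mode, and every $0<P_G\le1$, the right-hand side of Eq.~(\ref{pop}) is the exact minimum of the output variance.}

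A simpler bound follows from the Cauchy-Schwarz inequality,
\begin{equation}
1=\left(\int x^2\gamma\,dx\right)^2\le\int\frac{x^2\gamma\,dx}{\lambda+x^2}\int x^2(\lambda+x^2)\gamma\,dx=(1-\lambda I)(\lambda+3).
\end{equation}
This gives $1/I\ge\lambda+\lambda/(\lambda+2)$. Choosing $\lambda+2=\sqrt{2P_G/(1-P_G)}$ we find
\begin{equation}\label{popsimple}
\sqrt S\ge\sqrt{P_G}-\sqrt{2(1-P_G)}\qquad(P_G>2/3).
\end{equation}
The superpositions of zero and two photons discussed in Ref.~\cite{Stassi2016} reach this bound to first order in the two-photon amplitude.

\subsection{States with a given energy spread}

The state $e^{i\hat Ht}|\psi\rangle$ has variance $S$ in the quadrature $\hat Q(t)$, which does not commute with $\hat Q$. If $S$ is small, this state must be nearly orthogonal to $|\psi\rangle$. To make this quantitative, we take $\hat M$ as above with $\lambda=S$, so that $\langle\hat M\rangle=2S$ and
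\begin{equation}
|\langle e^{i\hat Ht}\rangle|\le2S\,\|\hat M^{-1/2}\hat M(t)^{-1/2}\| .
\end{equation}
For $\beta(t)\ne0$ the last operator acts on a single canonical pair, where its norm is at most its Hilbert-Schmidt norm. By Eq.~(\ref{comm}), the square of the latter is
\begin{equation}
\frac{1}{4\pi|\beta|}\left(\int\frac{dx}{S+x^2}\right)^2=\frac{\pi}{4|\beta|S}.
\end{equation}
Therefore $\pi S\ge|\beta(t)|\,|\langle e^{i\hat Ht}\rangle|^2$ for all $t$. The inequality $\cos x\ge1-x^2/2$ gives $|\langle e^{i\hat Ht}\rangle|^2\ge1-\Delta^2t^2$. For $1/t=\sqrt3\max(\Delta,\omega_+)$ this is at least $2/3$, and $\beta(t)\ge(17/18)\,\omega_0t$. Since $17/(27\sqrt3\pi)>1/9$, we obtain: \textit{In every state of every device,}
\begin{equation}\label{universal}
S\ge\frac{\omega_0}{9\max(\Delta,\omega_+)} .
\end{equation}

\subsection{The limit of strong squeezing}

We now look for optimal constants. We consider $n\ge1$ output modes with the same mean frequency $\omega_0$, which belong to different channels or have non-overlapping spectra. Examples are the pairs of sidebands resolved in a squeezing spectrum. From now on $S$ is the average of the $n$ variances. The operators
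\begin{equation}
\hat q_j(t)=\frac{\hat Q_j(t)-\langle\hat Q_j\rangle}{\sqrt{\omega_0}},\qquad
\hat p_j(t)=\frac12\frac{d\hat q_j(t)}{dt}
\end{equation}
form $n$ independent canonical pairs at $t=0$, by Eq.~(\ref{comm}). Equation~(\ref{number}), together with $(\hat A+\hat A^\dagger)^2\le4\hat A^\dagger\hat A+2$, gives for all $t$
\begin{equation}\label{R}
\left\|\frac{d^2\hat q_j(t)}{dt^2}\psi\right\|^2\le R^2\equiv\frac{\omega_+^4}{\omega_-}\left(\frac{4\langle\hat H\rangle}{\omega_-}+2\right).
\end{equation}
At short times, then, $\hat q_j(t)$ is close to $\hat q_j+2t\hat p_j$, as for a free particle with kinetic energy $\hat{\bm p}^2$.

To exploit this, let $\chi(t)^2$ be a centered Gaussian probability density of variance $T^2$, with $\chi>0$. We regard
\begin{equation}
|\Phi(t)\rangle=\chi(t)\,e^{-it\hat{\bm p}^2}e^{i\hat Ht}|\psi\rangle
\end{equation}
as a normalized vector in the space of square-integrable, state-valued functions of $t$. It has two useful properties. First,
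\begin{equation}
\hat q_j|\Phi(t)\rangle=\chi(t)\,e^{-it\hat{\bm p}^2}e^{i\hat Ht}\left[\hat q_j(-t)+2t\hat p_j(-t)\right]|\psi\rangle .
\end{equation}
By Taylor's formula and Eq.~(\ref{R}), the bracket applied to $|\psi\rangle$ differs from $\hat q_j|\psi\rangle$ by at most $Rt^2/2$ in norm. Since $\int\chi^2t^4dt=3T^4$, the triangle inequality yields
\begin{equation}\label{first}
\Big(\frac1n\sum_j\|\hat q_j\Phi\|^2\Big)^{1/2}\le\sqrt{\frac{S}{\omega_0}}+\frac{\sqrt3}{2}RT^2 .
\end{equation}
Second, the operator $\hat c=-i\partial_t$ commutes with $\hat{\bm q}$ and $\hat{\bm p}$, and
\begin{equation}\label{second}
\langle\Phi|e^{is(\hat{\bm p}^2+\hat c)}|\Phi\rangle=\int dt\,\chi(t)\chi(t+s)\,\langle e^{i\hat Hs}\rangle=e^{-s^2/8T^2}\langle e^{i\hat Hs}\rangle .
\end{equation}

By the Stone-von Neumann theorem and a Fourier transform in $t$, the vector $\Phi$ is represented by a wave function $\phi(\bm p,c)$, on which $\hat{\bm q}=i\nabla$. The gradient always refers to $\bm p$ at fixed $c$. The values of $\phi$ are vectors describing all the other degrees of freedom. We define
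\begin{equation}
K[\phi]=\frac1n\int\|\nabla\phi\|^2\,d\bm p\,dc,\qquad E=\bm p^2+c,\qquad\epsilon=\frac{R^{1/2}}{\Delta^{3/4}} .
\end{equation}
We choose $T^2=1/(\epsilon\Delta^2)$ and pass to the variables $\bm p/\sqrt\Delta$ and $(c-\langle\hat H\rangle)/\Delta$. Equations~(\ref{first}) and (\ref{second}) then state: \textit{There is a normalized $\phi$ with}
\begin{equation}\label{reduction}
\sqrt{K[\phi]}\le\sqrt{\frac{\Delta\,S}{\omega_0}}+\frac{\sqrt3}{2}\,\epsilon ,
\end{equation}
\textit{in which $E$ is distributed as $(\hat H-\langle\hat H\rangle)/\Delta$ plus an independent centered Gaussian variable of variance $\epsilon/4$.} The device no longer appears in this problem.

As a first consequence, let
\begin{equation}\label{Cn}
C_n=\inf_u\frac{\sigma_u}{n}\int|\nabla u|^2d\bm p,
\end{equation}
where $u(\bm p)$ is real and normalized, and $\sigma_u$ is the standard deviation of $\bm p^2$ in the density $u^2$. We apply this definition, for each $c$, to $u_c\propto\|\phi(\cdot,c)\|$, and use $|\nabla\|\phi\||\le\|\nabla\phi\|$. Then $K[\phi]$ is at least the average over $c$ of $C_n/\sigma_{u_c}$. The average of $\sigma_{u_c}^2$ cannot exceed the total variance $1+\epsilon/4$ of $E$. Jensen's inequality and Eq.~(\ref{reduction}) give
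\begin{equation}\label{spread}
\sqrt{\frac{\Delta\,S}{\omega_0}}\ge\frac{\sqrt{C_n}}{(1+\epsilon/4)^{1/4}}-\frac{\sqrt3}{2}\,\epsilon .
\end{equation}
In Appendix~A we show that every device has states which reach this bound as $\Delta\to\infty$. Thus: \textit{If $\Delta\to\infty$ with $\langle\hat H\rangle=o(\Delta^3)$, then $S\ge[C_n-o(1)]\,\omega_0/\Delta$, and the constant is optimal for every device.} There we also derive
\begin{equation}\label{Cvalues}
C_1=4\left(\frac\Lambda3\right)^{3/2}\approx0.33,\qquad C_n\ge\frac{\sqrt{(n-1)(n-3)}}{n}\quad(n\ge3).
\end{equation}
Here $\Lambda$ is the minimum over $a$ of the lowest eigenvalue of Montgomery's operator $-d^2/dp^2+(p^2/2-a)^2$~\cite{Montgomery1995}. The numerical value $\Lambda\approx0.57$ is taken from Ref.~\cite{Helffer2009}.

\section{Squeezing from coherently driven systems}

We now let a coherent pulse with $N$ photons in the input mode $\alpha$ excite a device in its ground state,
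\begin{equation}
|\psi\rangle=\exp\left\{\sqrt N\left[\hat A^\dagger_{\rm in}(\alpha)-\hat A_{\rm in}(\alpha)\right]\right\}|G\rangle .
\end{equation}
The mode $\alpha$ can extend over several ports and colors, so that $N$ counts all the driving photons. Equation~(\ref{free}) gives
\begin{equation}\label{char}
P_G=e^{-N},\qquad\langle e^{i\hat Ht}\rangle=\exp\left[N\int d\omega\,|\alpha|^2(e^{i\omega t}-1)\right].
\end{equation}
The energy distribution is thus the same for all devices. Its mean is at most $\omega_+N$, and its spread is $\Delta=\omega_{\rm d}\sqrt N$, where $\omega_{\rm d}^2=\int d\omega\,\omega^2|\alpha|^2$.

\subsection{Universal pump-noise limit}

Equation~(\ref{universal}) gives at once
\begin{equation}\label{KFD}
S\ge\frac{\omega_0}{9\,\omega_{\rm d}\sqrt N}\qquad\text{whenever }\omega_{\rm d}\sqrt N\ge\omega_+ .
\end{equation}
No assumption has been made on the output state. If it is an ideal squeezed vacuum, it contains $(S+1/S-2)/4=O(\sqrt N)$ photons, which is the efficiency limit conjectured in Ref.~\cite{Kinsler1993}. Equation~(\ref{KFD}) refers to the total number of photons supplied. It does not conflict with the faster scaling with pump \textit{intensity} found for stationary spectra~\cite{Chaturvedi2002}, where this number is unbounded.

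The best prefactor depends on the shape of the energy distribution, and not only on its width. For a real vector field $\bm v(\bm p,c)$, expanding $\int\|\nabla\phi+\bm v\phi\|^2\ge0$ and integrating by parts gives
\begin{equation}\label{square}
nK[\phi]\ge\int(\nabla\cdot\bm v-\bm v^2)\,\|\phi\|^2\,d\bm p\,dc .
\end{equation}
For a probability measure $\mu$ in the variables $(\bm p,c)$ we accordingly define
\begin{equation}\label{kappa}
J[\mu]=\frac1n\sup_{\bm v}\int(\nabla\cdot\bm v-\bm v^2)\,d\mu,\qquad
\kappa_n=\inf\left\{J[\mu]:\ E=\bm p^2+c\text{ has density }\gamma\right\},
\end{equation}
where $\bm v$ is smooth and compactly supported. As a supremum of continuous linear functionals, $J$ is convex and lower semicontinuous under weak convergence. Equation~(\ref{square}) says that $J\le K[\phi]$ when $\mu$ has density $\|\phi\|^2$. For a smooth and positive scalar $\phi$ equality holds, as is seen by taking $\bm v=-\nabla\phi/\phi$ times a cutoff function. Thus $4nJ$ is the Fisher information for translations of $\bm p$.

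Consider any sequence of devices, modes, and pulses with $N\to\infty$, along which $\Delta\,S/\omega_0$ has a finite limit. Let $\phi_N$ be the wave functions of Eq.~(\ref{reduction}), and $\mu_N$ the corresponding measures. We have $\epsilon=O(N^{-1/8})$, so $K[\phi_N]$ is bounded. Expanding the exponent in Eq.~(\ref{char}) shows that the distribution of $E$ converges to $\gamma$. Next we insert in Eq.~(\ref{square}) the field $\bm v=\bm p\tanh(E)/\sqrt{1+\bm p^2}$, which for each $c$ is bounded and has a bounded divergence. The result is
\begin{equation}
2\int\frac{\bm p^2\,{\rm sech}^2E}{\sqrt{1+\bm p^2}}\,d\mu_N\le nK[\phi_N]+n+1 .
\end{equation}
Since no probability escapes to infinity in $E$, none escapes in $\bm p$, or in $c=E-\bm p^2$. A subsequence of $\mu_N$ therefore converges weakly to a probability measure $\mu$, under which $E$ has density $\gamma$. Lower semicontinuity gives $\kappa_n\le J[\mu]\le\liminf K[\phi_N]$ along this subsequence. With Eq.~(\ref{reduction}) we arrive at the central result: \textit{For any devices initially in their ground state, even if they are redesigned for each $N$,}
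\begin{equation}\label{main}
\liminf_{N\to\infty}\ \frac{\omega_{\rm d}\sqrt N}{\omega_0}\,S\ \ge\ \kappa_n .
\end{equation}

\subsection{Optimal energy-conserving devices}

The bound is reached in the setting where Eq.~(\ref{PA}) was derived. We take $n$ lossless signal modes of frequency $\omega_0$, initially empty, and a pump mode of frequency $\omega_{\rm d}=2\omega_0$ in a coherent state. Its photon distribution is $\Pi_N(m)=e^{-N}N^m/m!$. Let $|2\bm k;l\rangle$ be the state with $2k_j$ photons in the $j$th signal mode and $l$ pump photons, and let $|\bm k|=\sum_jk_j$. We consider the target states
\begin{equation}\label{target}
|\Psi_P\rangle=\sum_{\bm k,l}(-1)^{|\bm k|}\sqrt{P(\bm k,l)}\,|2\bm k;l\rangle,\qquad
\sum_{|\bm k|+l=m}P(\bm k,l)=\Pi_N(m).
\end{equation}
In each finite-dimensional eigenspace of the free Hamiltonian, the components of the initial and target states have equal norms, and are therefore related by a unitary transformation. Hence $|\Psi_P\rangle$ is produced by a time-independent interaction that commutes with the free Hamiltonian, as the resonant parametric interaction does. The mean quadratures vanish by parity, and
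\begin{equation}\label{D}
nS=\mathcal D[P]\equiv\sum_{j,\bm k,l}\left[\sqrt{(2k_j+1)P(\bm k,l)}-\sqrt{(2k_j+2)P(\bm k+\bm e_j,l)}\right]^2,
\end{equation}
where $\bm e_j$ is the $j$th unit vector.

For a weak pulse and $n=1$, we convert every pump photon, $P(k,0)=\Pi_N(k)$. Then
\begin{equation}
S=\sum_k\Pi_N(k)\big(\sqrt{2k+1}-\sqrt{2N}\big)^2\le1-2\sqrt{2N}+4N,
\end{equation}
which matches Eq.~(\ref{popsimple}) with $P_G=e^{-N}$ up to terms of order $N$. For a strong pulse, we construct in Appendix~B distributions $P$ with $2\sqrt N\,S\to\kappa_n$. Therefore: \textit{For $\omega_{\rm d}=2\omega_0$, the infimum of the variance over all devices is}
\begin{equation}\label{opt}
S_{\rm opt}=\begin{cases}
1-2\sqrt{2N}+O(N), & N\to0,\ n=1,\\[4pt]
\dfrac{\kappa_n+o(1)}{2\sqrt N}, & N\to\infty,\ \text{any fixed }n.
\end{cases}
\end{equation}

The same target states can be built from traveling pulses. We use a mode $f$ in each of $n$ lines and, in a further line, a pump whose spectrum is the convolution $|\alpha|^2=|f|^2*|f|^2$. Two signal photons then have exactly the energy distribution of one pump photon. Moreover, states with different $(\bm k,l)$ remain orthogonal under the free evolution. The input and the target thus have the same energy distribution, and are again related by a unitary transformation on each energy shell. The variance is still given by Eq.~(\ref{D}), and $\omega_{\rm d}\to2\omega_0$ for narrow-band pulses.

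\subsection{Comparison with the parametric amplifier}

Equation~(\ref{PA}) corresponds to the value $1$ of the constant in Eq.~(\ref{opt}). This is also the value given by the simplest trial measure in Eq.~(\ref{kappa}). Let $E$ and the $p_j$ be independent centered Gaussian variables, with variances $1$ and $s^2$. At fixed $c$ the derivative is $\partial_{p_j}+2p_j\partial_E$, so that
\begin{equation}
J=\frac14\left\langle\left(\frac{p_1}{s^2}+2p_1E\right)^2\right\rangle=\frac1{4s^2}+s^2 .
\end{equation}
The two terms represent the squeezed vacuum noise and the antisqueezed noise admixed by the phase fluctuations of the pump. The minimum over $s$ is $1$. On the other hand, Eq.~(\ref{spread}) applied to the optimal devices shows that $\kappa_n\ge C_n$. Hence
\begin{equation}\label{many}
\sqrt{\left(1-\frac1n\right)\left(1-\frac3n\right)}\le\kappa_n\le1\qquad(n\ge3).
\end{equation}

For a single mode it pays to let the antisqueezing grow with the total energy. In Appendix~C we evaluate a trial measure of this kind, and we obtain a lower bound from an explicit field in Eq.~(\ref{square}). The result is
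\begin{equation}\label{one}
0.503<\kappa_1<0.744 .
\end{equation}
Equations~(\ref{many}) and (\ref{one}) lead to the following statement: \textit{At large $N$, the best energy-conserving device squeezes one mode more than the ideal parametric amplifier, by an amount between 1.2 and 3~dB. The advantage vanishes as the number of simultaneously squeezed modes grows.}

\section{Conclusions}

We have shown that the energy distribution of a cavity-QED system limits its output squeezing, whatever its nonlinearity and however strong its internal and external couplings. The absence of output squeezing in the ground state is the end point of the optimal bound~(\ref{pop}). Strong squeezing requires an energy spread inversely proportional to the variance. For coherent driving this gives a universal $N^{-1/2}$ law, whose optimal prefactor is the constant $\kappa_n$ of Eq.~(\ref{kappa}).

The results on coherent driving assume lines at zero temperature and no postselection. The lower bounds apply to every open system of the form~(\ref{H}) with a ground state and well-defined input and output fields. The devices that reach Eq.~(\ref{opt}) are specified as energy-conserving transformations, which contain multiphoton processes of high order, and we have not given a circuit that realizes them. Finding such a circuit, and a closed form for $\kappa_1$, remain open problems.

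\appendix

\section{THE CONSTANTS $C_n$}

\textit{Optimality.} Let $u$ be real, normalized, smooth, and compactly supported. Such functions suffice in Eq.~(\ref{Cn}) by density. Acting on $|G\rangle$ with the output operators $\hat A_j^\dagger$, we prepare the $n$ modes in the wave function $L^{-n/4}u(\bm y/\sqrt L)$, where $\hat y_j=i(\hat A_j^\dagger-\hat A_j)/2$ and $\hat Q_j=i\partial/\partial y_j$. Then $S=\int|\nabla u|^2d\bm p/(nL)$. The total photon number $\hat{\bm y}^2+\hat{\bm Q}^2/4-n/2$ has mean $O(L)$ and standard deviation $L\sigma_u+O(1/L)$. By Eq.~(\ref{free}), $\hat H$ acts on this state as the free-field Hamiltonian. Each photon contributes an independent energy with mean $\omega_0$ and variance at most $\omega_+^2$. Hence $\langle\hat H\rangle=O(L)$ and $\Delta^2=\omega_0^2L^2\sigma_u^2+O(L)$. As $L\to\infty$, $\Delta\,S/\omega_0$ tends to the quantity minimized in Eq.~(\ref{Cn}).

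\textit{One mode.} Minimizing first over $a$, we have $\Lambda=\inf_u(k_u+\sigma_u^2/4)$, where $k_u=\int u'^2dp$. A dilation of $u$ changes $(k_u,\sigma_u)$ into $(k_u/x,x\sigma_u)$, and the minimum over $x>0$ is $3(k_u\sigma_u/4)^{2/3}$. Therefore $\Lambda=3(C_1/4)^{2/3}$.

\textit{Three or more modes.} By density we can assume that $u$ vanishes near the origin. Let $r=|\bm p|$ and $w=r^{(n-1)/2}u$, and let averages refer to the density $u^2$. Dropping the angular derivatives and integrating by parts,
\begin{equation}
\int|\nabla u|^2d\bm p\ge\int(\partial_rw)^2\,dr\,d\Omega+\frac{(n-1)(n-3)}{4}\langle r^{-2}\rangle .
\end{equation}
A second integration by parts gives $\langle r\rangle=-\int(r^2-\langle r^2\rangle)\,w\,\partial_rw\,dr\,d\Omega$. By the Cauchy-Schwarz inequality, the first term is then at least $\langle r\rangle^2/\sigma_u^2$. In the second term, $\langle r^{-2}\rangle\ge\langle r\rangle^{-2}$. The sum is at least $\sqrt{(n-1)(n-3)}/\sigma_u$, which proves Eq.~(\ref{Cvalues}).

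\section{CONSTRUCTION OF THE OPTIMAL STATES}

Let $\mu$ be admissible in Eq.~(\ref{kappa}), with finite $J[\mu]$. We smooth and discretize $\mu$, and then use a small fraction of the pump to satisfy the constraint in Eq.~(\ref{target}) exactly. We call $\sum_{|\bm k|+l=m}P(\bm k,l)$ the marginal of $P$.

\textit{Smoothing.} The functional $J$ is convex, and invariant under translations and under the reflections $p_j\to-p_j$. It therefore does not increase under symmetrization or under the addition of independent noise. Fix a small $\zeta>0$. We symmetrize $\mu$, add to $c$ a Gaussian noise of variance $\zeta$, and divide both $\bm p^2$ and $c$ by $\sqrt{1+\zeta}$. The density of $E$ is again $\gamma$, and $J$ is at most $\sqrt{1+\zeta}\,J[\mu]$. We then add to each $p_j$ a Gaussian noise of variance $\delta\le1$, and obtain a smooth positive density $\rho_\delta$. As $\delta\to0$, the density of $E$ tends to $\gamma$ uniformly, because it is the convolution of a weakly convergent distribution with a fixed Gaussian.

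Let $0\le\theta\le1$ be a smooth, compactly supported cutoff, even in each $p_j$, with $|\nabla\theta|\le\zeta$. We take it equal to $1$ on a ball that has probability at least $1-\zeta$ for all $\delta\le1$. We choose $\delta$ so small that the density of $E$ is below $(1+\zeta)\gamma$ for the values that $E$ takes on the support of $\theta$. Then $\phi=(1-\zeta)\theta\sqrt{\rho_\delta}$ is smooth, nonnegative, compactly supported, and even in each $p_j$. It satisfies
\begin{gather}
\|\phi\|^2\equiv\int\phi^2\,d\bm p\,dc\ge1-3\zeta,\qquad
\sqrt{K[\phi]}\le(1+\zeta)^{1/4}\sqrt{J[\mu]}+\zeta,\label{smooth1}\\
\gamma_\phi(E)\equiv\int\phi(\bm p,E-\bm p^2)^2\,d\bm p\le(1-\zeta)\gamma(E).\label{smooth2}
\end{gather}

\textit{Discretization.} Let $w_k=4^{-k}\binom{2k}{k}$ and $W_{\bm k}=\prod_jw_{k_j}$. Since $(2k+1)w_k=(2k+2)w_{k+1}$, for $P=W_{\bm k}\,u(\bm k,l)^2$ with $u\ge0$ Eq.~(\ref{D}) becomes
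\begin{equation}\label{Du}
\mathcal D[P]=\sum_{j,\bm k,l}(2k_j+1)W_{\bm k}\left[u(\bm k+\bm e_j,l)-u(\bm k,l)\right]^2 .
\end{equation}
For large $M$ we set $h=M^{-1/2}$, $x_k=\sqrt{hk}$, and
\begin{equation}
P^\phi_M(\bm k,l)=h\,(\pi h)^{n/2}\,W_{\bm k}\,\phi\big(x_{k_1},\dots,x_{k_n},h(l-M)\big)^2 .
\end{equation}
The two sequences
\begin{equation}
\frac{\sqrt{\pi h}\,w_k}{2(x_{k+1}-x_k)},\qquad\frac{2(2k+1)(x_{k+1}-x_k)^2}{h}
\end{equation}
do not depend on $h$, and tend to $1$ as $k\to\infty$ (the first by Stirling's formula). Any fixed number of values of $k_j$ contributes a vanishing fraction as $h\to0$. The sums over $\bm k$ are therefore Riemann sums over $p_j\ge0$, and the factor $2$ for each $j$ extends them to the whole axis. This gives
\begin{equation}\label{riemann}
\sum_{\bm k,l}P^\phi_M=\|\phi\|^2+o(1),\qquad\mathcal D[P^\phi_M]=\frac{nK[\phi]+o(1)}{2\sqrt M}.
\end{equation}
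In the same way, the marginal of $P_M^\phi$ is $h[\gamma_\phi(E_m)+o(1)]$, uniformly in $E_m=h(m-M)$, and it vanishes outside a fixed bounded interval of $E_m$. On that interval Stirling's formula gives $\Pi_M(m)=h[\gamma(E_m)+o(1)]$. By Eq.~(\ref{smooth2}), for large $M$ the marginal equals $\Pi_M-\nu$ with $\nu(m)\ge0$. By Eq.~(\ref{smooth1}), $\sum_m\nu(m)\le3\zeta+o(1)$.

\textit{An auxiliary distribution.} We also need, for large $M$, a distribution $P^0_M$ with marginal exactly $\Pi_M$ and $\mathcal D[P_M^0]\le B/\sqrt M$, where $B$ depends only on $n$. Let $u_{\bm k}$ be a fixed smooth, nonnegative, compactly supported function sampled at $(x_{k_1},\dots,x_{k_n})$, normalized so that $\sum W_{\bm k}u_{\bm k}^2=1$. It vanishes unless $|\bm k|=O(\sqrt M)$. Let $a_m=\sqrt{\Pi_M(m)}$ for $m\ge M/2$, and $a_m=0$ otherwise. We take $u(\bm k,l)=u_{\bm k}\,a_{|\bm k|+l}$, and we place the missing probabilities $\Pi_M(l)$, $l<M/2$, at $\bm k=0$. By Chebyshev's inequality, their total weight is $O(1/M)$, and so is the squared jump of $a_m$ at the cutoff. Moreover,
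\begin{equation}
\sum_m\left[\sqrt{\Pi_M(m)}-\sqrt{\Pi_M(m-1)}\right]^2=\sum_m\Pi_M(m)\left(1-\sqrt{\frac mM}\right)^2\le\frac1M .
\end{equation}
The function $(\sqrt x-\sqrt y)^2$ is convex and homogeneous of degree one, so that $\mathcal D[P+P']\le\mathcal D[P]+\mathcal D[P']$. Using this property and Eq.~(\ref{Du}),
\begin{equation}
\mathcal D[P^0_M]\le2\sum_{j,\bm k}(2k_j+1)W_{\bm k}\Big[(u_{\bm k+\bm e_j}-u_{\bm k})^2+u_{\bm k}^2\sum_m(a_{m+1}-a_m)^2\Big]+O(1/M).
\end{equation}
The first term is $O(M^{-1/2})$, as in Eq.~(\ref{riemann}), and the second is $O(\sqrt M)\,O(1/M)$, as required.

\textit{Matching the pump statistics.} Fix $0<\eta<1$ and let $M=(1-\eta)N$. Denoting by $*$ the convolution in $l$, we define
\begin{equation}
P=P^\phi_M*\Pi_{\eta N}+P^0_{\eta N}*\nu .
\end{equation}
Its marginal is $(\Pi_M-\nu)*\Pi_{\eta N}+\Pi_{\eta N}*\nu=\Pi_N$, exactly. Since $\mathcal D$ is subadditive and invariant under shifts of $l$, we have $\mathcal D[P]\le\mathcal D[P_M^\phi]+\mathcal D[P^0_{\eta N}]\sum_m\nu(m)$. Hence
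\begin{equation}
\limsup_{N\to\infty}2\sqrt N\,S\le\frac{K[\phi]}{\sqrt{1-\eta}}+\frac{6B\zeta}{n\sqrt\eta}.
\end{equation}
Letting first $\zeta\to0$, then $\eta\to0$, and finally $J[\mu]\to\kappa_n$, we obtain the upper bound in the second line of Eq.~(\ref{opt}).

\section{BOUNDS ON THE SINGLE-MODE CONSTANT}

\textit{Upper bound.} Let $E$ have density $\gamma$, and let $z$ be an independent variable with density proportional to $e^{-z^4/4}$. We set $p=sz$ with $s=ae^{bE}$, and $c=E-p^2$. The joint density $\rho\propto\gamma(E)e^{-z^4/4}/s$ is smooth and positive, and
\begin{equation}
(\partial_p+2p\,\partial_E)\ln\rho=-\frac{z^3}{s}-2sz\,(E+b-bz^4).
\end{equation}
The functional $J$ is one quarter of the mean square of this expression. Integration by parts gives $\langle z^{k+4}\rangle=(k+1)\langle z^k\rangle$ for even $k$, and $m_2\equiv\langle z^2\rangle=2\Gamma(3/4)/\Gamma(1/4)<0.6760$. The factors $e^{\pm2bE}$ have mean $e^{2b^2}$ and shift the mean of $E$ by $\pm2b$. Therefore
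\begin{equation}
J=\frac{3m_2}{4a^2}\,e^{2b^2}-4b+a^2m_2\,e^{2b^2}(1+12b^2).
\end{equation}
The minimum over $a$ is $\sqrt3\,m_2\,e^{2b^2}\sqrt{1+12b^2}-4b$. For $b=1/5$ it is below $0.744$.

\textit{Lower bound.} Let $y=9/4-E$, and define
\begin{equation}
F(E)=\frac{2}{y+\sqrt y}\quad(y>0),\qquad F(E)=-\pi^2\quad(y\le0).
\end{equation}
We construct, for every $c$, a function $v(p)$ with $v'-v^2\ge F(p^2+c)$. For $c\ge9/4$ we take $v=0$. For $c<9/4$, let $p_0=\sqrt{9/4-c}$, so that $y=p_0^2-p^2$. We take $v$ odd, with $v=\pi$ for $p\ge p_0$ and
\begin{equation}
\frac1v=\frac1{v_1}+\frac1{v_2},\qquad v_1=\frac{2p}{y},\qquad v_2=2\arcsin\frac{p}{p_0}\qquad(0<p<p_0).
\end{equation}
This function is bounded, monotone, and absolutely continuous, so Eq.~(\ref{square}) applies to it. For $|p|>p_0$ we have $v'-v^2=-\pi^2$. For $0<p<p_0$ we have $v_1'-v_1^2=2/y$ and $v_2'=2/\sqrt y$, and the Cauchy-Schwarz inequality gives
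\begin{equation}
\frac{v'-v^2}{v^2}=\frac{2}{y\,v_1^2}+\frac{2}{\sqrt y\,v_2^2}\ge\frac{2}{y+\sqrt y}\left(\frac1{v_1}+\frac1{v_2}\right)^2=\frac{F}{v^2}.
\end{equation}
Thus $K[\phi]\ge\langle F(E)\rangle$ for every normalized $\phi$. We apply this to an admissible $\mu$ convolved with a narrow Gaussian in both variables, which does not increase $J$. Since $F$ is lower semicontinuous and bounded from below, letting the width vanish gives $\kappa_1\ge\int F\gamma\,dE$.

For $y>0$, $F$ is decreasing and convex in $y$, being the reciprocal of a positive, increasing, concave function. We use Jensen's inequality on five intervals. The conditional mean of $E$ on $(E_1,E_2)$ is $\gamma(E_1)-\gamma(E_2)$ divided by the probability of the interval. Tabulated values of the normal distribution give
\begin{center}
\begin{tabular}{lccccc}
\hline\hline
Interval of $E$ & $\ (-\infty,0)\ $ & $\ (0,1)\ $ & $\ (1,\tfrac32)\ $ & $\ (\tfrac32,2)\ $ & $\ (2,\tfrac94)\ $\\
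\hline
Probability, at least & 0.5 & 0.341 & 0.0918 & 0.0440 & 0.0105\\
Mean of $y$, at most & 3.05 & 1.80 & 1.03 & 0.54 & 0.14\\
Mean of $F$, at least & 0.416 & 0.636 & 0.978 & 1.568 & 3.889\\
\hline\hline
\end{tabular}
\end{center}
These intervals contribute more than $0.6244$. The region $E\ge9/4$ has probability below $0.01223$ and subtracts less than $0.1208$. Hence $\kappa_1>0.503$.

\end{document}
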